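# The cyclic sum theorem from the fundamental theorem of calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Hoffman–Ohno cyclic sum theorem for multiple zeta values. Its two sides are the integrals of the two partial derivatives of one function $F(\alpha,\beta)$ on a quadrant, against a weight that depends only on $\alpha+\beta$. They are equal because $F$ vanishes on the axes.

## 1. Introduction

For positive integers $k_1,\dots,k_l$ with $k_1\ge2$, let
$$
\zeta(k_1,\dots,k_l)=\sum_{m_1>\dots>m_l\ge1}\frac1{m_1^{k_1}\cdots m_l^{k_l}}.
$$

**Theorem (Hoffman–Ohno [4]).** *For any positive integers $k_1,\dots,k_l$, not all equal to $1$,*
$$
\begin{aligned}
&\sum_{j=1}^l\zeta(k_j+1,k_{j+1},\dots,k_l,k_1,\dots,k_{j-1})\\
&\qquad=\sum_{j=1}^l\sum_{q=0}^{k_j-2}\zeta(k_j-q,k_{j+1},\dots,k_l,k_1,\dots,k_{j-1},q+1).
\end{aligned}\tag{1}
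$$

### Previous proofs

The simplest earlier proof I know is the original one, as streamlined by Seki.

- Hoffman and Ohno [4, §3] introduce two families of auxiliary series containing a factor $1/(m_1-m_{l+1})$. They establish three recurrences, using partial fractions and a telescoping sum, and iterate them around the cycle. A separate convergence theorem then allows the auxiliary series to be cancelled.
- Seki [9] recasts this argument with one family of "connected sums" and two transport relations. He quotes the convergence theorem from [4].

The other proofs I know use more machinery.

- Tanaka and Wakabayashi [10] deduce (1) from Kawashima's relations.
- Hirose, Murahara and Murakami [3] prove the equivalent formula for zeta-star values, due to Ohno and Wakabayashi [7]. They use a cyclic integral–series identity, which they derive from an integral formula for ribbon Schur multiple zeta values.
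- Kawamura [5] proves an analogue for discrete iterated integrals by telescoping and partial fractions, and then passes to a limit.

### What is new

The new observation is that the cyclic derivatives of Rota, Sagan and Stein [8], which Hoffman and Ohno use to *state* the theorem, give *ordinary partial derivatives* of a single function. This is equation (4) below. The theorem then follows from one application of the fundamental theorem of calculus. To my knowledge this proof has not appeared before.

The proof has no auxiliary series, no partial fractions, no recurrences to iterate and no convergence lemma. The only fact it uses about multiple zeta values is their usual integral representation, whose short derivation is included. It also gives more than (1): the identity holds separately on each member of a one-parameter family of slices of the integration domain. This is equation (7).

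The tools are classical. The integral representation is due to Kontsevich (see [12]). Logarithmic substitutions of the kind in Step 2 appear in work on sum and duality formulas by Ohno [6] and by Eie and his collaborators [1, 2].

## 2. Notation

Encode an index $(k_1,\dots,k_l)$ by the word $x^{k_1-1}y\cdots x^{k_l-1}y$, and write $\zeta$ of the word for $\zeta$ of the index. Put
$$
\omega_x(t)=\frac{dt}{t},\qquad \omega_y(t)=\frac{dt}{1-t}.
$$
For a word $u=b_1\cdots b_p$ in $x,y$ and for $0<s<t<1$, define
$$
I_u=I_u(s,t)=\int_{t>t_1>\dots>t_p>s}\omega_{b_1}(t_1)\cdots\omega_{b_p}(t_p),
$$
with $I_u=1$ for the empty word. The usual integral representation reads
$$
\zeta(xuy)=\iint_{0<s<t<1}I_u(s,t)\,\frac{ds\,dt}{t(1-s)}.\tag{2}
$$

To verify it, let $L_{k_1,\dots,k_l}(t)=\sum_{m_1>\dots>m_l\ge1}t^{m_1}m_1^{-k_1}\cdots m_l^{-k_l}$ and $L_\varnothing=1$. Termwise integration of nonnegative series gives
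$$
\int_0^tL_{k_1,\dots,k_l}\,\omega_x=L_{k_1+1,k_2,\dots,k_l}(t),\qquad
\int_0^tL_{k_1,\dots,k_l}\,\omega_y=L_{1,k_1,\dots,k_l}(t).
$$
Integrating the variables in (2) from the smallest to the largest therefore yields $\zeta(xuy)$.

## 3. Proof of the theorem

Write $w=x^{k_1-1}y\cdots x^{k_l-1}y=a_1\cdots a_n$, where the $a_i$ are letters. The hypothesis says that both letters occur, that is, $0<l<n$. Let
$$
w_i=a_{i+1}\cdots a_n\,a_1\cdots a_{i-1}
$$
be the word obtained by writing $w$ on a circle and removing $a_i$.

If $a_i$ is the $y$ cyclically preceding the block $x^{k_j-1}y$, then $xw_iy$ encodes $(k_j+1,k_{j+1},\dots,k_{j-1})$. If $a_i$ is the $(q+1)$-st $x$ of that block, then $xw_iy$ encodes $(k_j-q,k_{j+1},\dots,k_{j-1},q+1)$. So (1) is, term by term, the statement
$$
\sum_{i:\,a_i=y}\zeta(xw_iy)=\sum_{i:\,a_i=x}\zeta(xw_iy).\tag{3}
$$

Set
$$
F=\sum_{i=1}^nI_{a_iw_i},\qquad X=\sum_{i:\,a_i=x}I_{w_i},\qquad Y=\sum_{i:\,a_i=y}I_{w_i},
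$$
and
$$
\alpha=I_x=\log\frac ts,\qquad \beta=I_y=\log\frac{1-s}{1-t}.
$$

**Step 1: differentiate $F$.** Differentiating an iterated integral at its upper or lower endpoint removes its first or last letter:
$$
dI_{b_1\cdots b_p}=I_{b_2\cdots b_p}\,\omega_{b_1}(t)-I_{b_1\cdots b_{p-1}}\,\omega_{b_p}(s).
$$
The $n$ rotations of $w$ can be listed either as the words $a_iw_i$ or as the words $w_ia_i$. Use the first list for the $t$-derivative of $F$ and the second for the $s$-derivative. This gives
$$
dF=\sum_{i=1}^nI_{w_i}\bigl(\omega_{a_i}(t)-\omega_{a_i}(s)\bigr)=X\,d\alpha+Y\,d\beta.\tag{4}
$$

**Step 2: use $\alpha,\beta$ as coordinates.** They map the triangle $0<s<t<1$ diffeomorphically onto the quadrant $\alpha,\beta>0$. The inverse is $s=(e^\beta-1)/(e^{\alpha+\beta}-1)$, $t=e^\alpha s$, and the Jacobian is
$$
\frac{\partial(\alpha,\beta)}{\partial(t,s)}=\frac1{s(1-t)}-\frac1{t(1-s)}=\frac{e^{\alpha+\beta}-1}{t(1-s)}.
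$$
From now on regard all functions as functions of $(\alpha,\beta)$. With $h=\alpha+\beta$, formula (2), whose integrand is nonnegative, becomes
$$
\zeta(xuy)=\iint_{\alpha,\beta>0}\frac{I_u\,d\alpha\,d\beta}{e^{\alpha+\beta}-1}
=\int_0^\infty\frac{dh}{e^h-1}\int_0^hI_u(\alpha,h-\alpha)\,d\alpha.\tag{5}
$$

**Step 3: integrate along $\alpha+\beta=h$.** Enlarging the simplex that defines $I_u$ to a cube shows that
$$
0\le I_u\le\alpha^{c}\beta^{d}\qquad\text{if $u$ has $c$ letters $x$ and $d$ letters $y$.}\tag{6}
$$
So $X$ and $Y$ are bounded on the segment $\alpha+\beta=h$. Also $0\le F\le n\alpha^{n-l}\beta^l$, so $F$ tends to $0$ at both ends of the segment. By (4), the derivative of $\alpha\mapsto F(\alpha,h-\alpha)$ is $X-Y$. Hence
$$
\int_0^hY(\alpha,h-\alpha)\,d\alpha=\int_0^hX(\alpha,h-\alpha)\,d\alpha\qquad\text{for every }h>0.\tag{7}
$$
Integrate both sides against $dh/(e^h-1)$. By (5), the result is (3). $\qquad\blacksquare$

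## 4. Complements

Nothing in this section is needed for the proof above.

**The smallest case.** For $w=xy$ we have $F=\alpha\beta$, $X=\beta$ and $Y=\alpha$. Both sides of (7) equal $h^2/2$, and we recover Euler's identity $\zeta(3)=\zeta(2,1)$.

**The other formulations in [4].** The two sides of (3) are $\zeta(C(w))$ and $\zeta(\bar C(w))$ in the notation of [4], so (3) is Theorem 2.3 there.

Hoffman and Ohno also state a form involving dual indices. Let $\tau$ reverse a word and exchange $x$ and $y$. Replacing every integration variable $r$ in (2) by $1-r$ gives $\zeta(xuy)=\zeta(x\,\tau(u)\,y)$. Suppose $k_1\ge2$, and let $\mathbf k^\dagger$ be the index encoded by $\tau(w)$, that is, the dual of $\mathbf k=(k_1,\dots,k_l)$. Then the right side of (3) for $w$ equals the left side of (3) for $\tau(w)$. The words $w$ and $\tau(w)$ are fixed by the same number of rotations. Dividing by this number gives
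$$
\sum_{\mathbf p\in[\mathbf k]}\zeta(p_1+1,p_2,\dots,p_l)=\sum_{\mathbf q\in[\mathbf k^\dagger]}\zeta(q_1+1,q_2,\dots,q_{n-l}),
$$
where brackets denote the set of distinct cyclic permutations. This is form (2) of [4].

**Star and interpolated values.** The same argument proves the formulas of Ohno–Wakabayashi [7] and Yamamoto [11]. Define $\zeta^\lambda$ by the same series as $\zeta$, but sum over $m_1\ge\dots\ge m_l\ge1$ and include a factor $\lambda$ for each equality $m_i=m_{i+1}$. Thus $\zeta^0=\zeta$, and $\zeta^1$ is the zeta-star value.

**Corollary.** *Under the hypothesis of the theorem, let $A^\lambda$ and $B^\lambda$ be the left and right sides of (1) with $\zeta^\lambda$ in place of $\zeta$, and let $n=k_1+\dots+k_l$. Then*
$$
B^\lambda-(1-\lambda)A^\lambda=\lambda^l\,n\,\zeta(n+1).
$$

*Proof.* Changing a non-final $y$ of a word to $x$ merges two adjacent entries of its index into their sum. By linearity, (5) therefore holds for $\zeta^\lambda$ if we replace $\omega_y$ by $\omega_y+\lambda\omega_x$ in $I_u$. Make this replacement in $F$, $X$ and $Y$, keeping the coordinates $\alpha,\beta$ unchanged. Then (4) becomes
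$$
dF=X\,d\alpha+Y\,(d\beta+\lambda\,d\alpha).
$$
The new $F$ is $n\lambda^l\alpha^n/n!$ plus a linear combination of the original integrals $I_v$ for words $v$ containing both letters. By (6), these integrals tend to $0$ at both ends of the segment $\alpha+\beta=h$. Hence
$$
\int_0^h\bigl(X-(1-\lambda)Y\bigr)(\alpha,h-\alpha)\,d\alpha=n\lambda^l\,\frac{h^n}{n!}.
$$
Integrate against $dh/(e^h-1)$ and use $\int_0^\infty h^n\,dh/(e^h-1)=n!\,\zeta(n+1)$. $\qquad\blacksquare$

The term $n\,\zeta(n+1)$ in the Ohno–Wakabayashi formula, which is the case $\lambda=1$, is thus a boundary term.
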